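\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Constant $Q$-curvature without the edge calculus]{Constant $Q$-curvature metrics near a Poincar\'e--Einstein metric, without the edge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Li proved that the conformal metrics of constant $Q$-curvature near a Poincar\'e--Einstein metric are parametrized by the infinite-dimensional kernel of the linearized operator. We give a short proof based on interior elliptic theory. An integration by parts and a rescaling argument invert one fourth order operator, and this yields both the solutions and their boundary regularity. We also show that the boundary expansions in the original statement need two corrections, and we prove them in corrected form.
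\end{abstract}

\section{Introduction}

This note concerns the prescribed $Q$-curvature equation on a Poincar\'e--Einstein manifold. G.~Li \cite{Li} constructed its small solutions by means of Mazzeo's calculus of edge operators \cite{Ma1}. We obtain them with no parametrix or pseudodifferential operator.

Let $g$ be a metric in dimension $n\ge4$, with Schouten tensor $\mathsf A$. Put $J=\operatorname{tr}\mathsf A$ and $\Delta=\operatorname{tr}\nabla^2$. The $Q$-curvature and the Paneitz operator are
\begin{align*}
Q_g&=c_n\big(\tfrac n2J^2-2|\mathsf A|^2-\Delta J\big),\qquad c_4=\tfrac12,\quad c_n=1\ \ (n\ge5),\\
P_gu&=\Delta^2u-\operatorname{div}\big(((n-2)Jg-4\mathsf A)\nabla u\big)+\tfrac{n-4}2Q_gu.
\end{align*}
We write a conformal metric $\tilde g$, and define a function $\Theta$, by
\begin{align*}
\tilde g&=e^{2u}g,&\Theta(u)&=2e^{4u}&&(n=4),\\
\tilde g&=(1+u)^{\frac4{n-4}}g,&\Theta(u)&=\tfrac{n-4}2(1+u)^{\frac{n+4}{n-4}}&&(n\ge5).
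\end{align*}
The condition $Q_{\tilde g}=f$ then reads
\begin{equation}\label{eq}
P_gu+Q_g\Theta(0)=f\,\Theta(u).
\end{equation}
Its linearization at $u=0$, $f=Q_g$ is $L=P_g-Q_g\Theta'(0)$.

On hyperbolic space of dimension $n\geq5$, Grunau, Ould Ahmedou and Reichel \cite{GOR} found a continuum of complete radial solutions with $f$ constant. Li's theorem needs no symmetry, and is set in the following class.

\begin{defn}
Let $\Mb$ be a compact connected manifold with nonempty boundary and interior $M$, and let $x$ be a smooth defining function of $\partial M$. A metric $g$ on $M$ is \emph{Poincar\'e--Einstein} if $h=x^2g$ extends to a smooth metric on $\Mb$ and $\operatorname{Ric}_g=-(n-1)g$.
\end{defn}

As in \cite{Li}, we normalize $x$ so that $h=dx^2+h_x$ on a collar with coordinates $(x,y)$. The Einstein equation then gives $\partial_xh_x=0$ at $x=0$; see \cite{Gr} for both facts. Put
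\[
\rho=\frac{n-1}2,\qquad\beta=\frac{\sqrt{n^2+2n-9}}2,\qquad\zeta=\rho+i\beta .
\]
Since $\mathsf A=-g/2$, the curvature $Q_g$ is a positive constant and
\[
L=ST,\qquad S=\Delta-n,\qquad T=\Delta+\rho^2+\beta^2 .
\]

Let $\cV_e$ be the space of smooth vector fields on $\Mb$ vanishing on $\partial M$. It is generated in the collar by $x\partial_x$ and the $x\partial_{y^i}$. The space $\Lambda^{0,\alpha}$ has the norm
\[
\|w\|_{0,\alpha}=\sup|w|+\sup_{p\ne q}\frac{|w(p)-w(q)|}{d_g(p,q)^\alpha}.
\]
The space $\Lambda^{k,\alpha}$ consists of the functions whose $\cV_e$-derivatives of order at most $k$ lie in $\Lambda^{0,\alpha}$, and $x^\nu\Lambda^{k,\alpha}$ has the norm $\|x^{-\nu}u\|_{k,\alpha}$. These are the spaces of \cite{Li}. A function has a \emph{smooth expansion} if, for every $\ell$, it differs by $O(x^\ell)$ from a finite sum of terms $c(y)x^s$ with $c$ smooth and $\re s\ge\rho$.

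Here is the main result. The projection $P_1$ onto $\ker L$ is defined in Theorem \ref{linear}; it is the one used in \cite{Li} (Remark \ref{same}).

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge4$, be Poincar\'e--Einstein, for instance the Poincar\'e ball. Let $0<\nu<\rho$ and $0<\alpha<1$.
\begin{enumerate}[label=\roman*),leftmargin=2em]
\item The map $L:x^\nu\Lambda^{4,\alpha}\to x^\nu\Lambda^{0,\alpha}$ is onto and has infinite-dimensional kernel. There is $\epsilon>0$ such that, for all sufficiently small $v\in\ker L$ and $f-Q_g\in x^\nu\Lambda^{0,\alpha}$, equation \eqref{eq} has exactly one solution with $\|u\|_{x^\nu\Lambda^{4,\alpha}}\le\epsilon$ and $P_1u=v$.
\item Let $f=Q_g$. If $\nu>\rho/2$, there are distributions $u_{00},u_{10}$ on $\partial M$ such that
\begin{equation}\label{weak}
u=u_{00}x^\zeta+u_{10}x^{\bar\zeta}+o(x^\rho)\quad\text{in }\mathcal D'(\partial M).
\end{equation}
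For every $\nu\in(0,\rho)$, if $v$ has a smooth expansion, then so does $u$:
\begin{equation}\label{full}
u\sim\sum_{j\ge0}\Big(u_{0j}x^{\zeta+j}+u_{1j}x^{\bar\zeta+j}+\sum_{\substack{a,b\ge0\\a+b\ge2}}c_{abj}\,x^{a\zeta+b\bar\zeta+j}\Big).
\end{equation}
In particular, for all integers $0\le k<\rho$,
\begin{equation}\label{trunc}
u-\sum_{j=0}^k\big(u_{0j}x^{\zeta+j}+u_{1j}x^{\bar\zeta+j}\big)=o(x^{\rho+k}).
\end{equation}
\end{enumerate}
\end{thm}

Part i) is part i) of \cite[Theorems 1.2 and 1.3]{Li}, with uniqueness understood locally, as in \cite[Theorem 3.1]{Li}. In part ii) we remove the hypothesis $\nu\ge1$ for the smooth expansion. On the other hand, \cite{Li} asserts \eqref{weak} for all $\nu$ and \eqref{trunc} for all $k$, and among the terms with $a+b\ge2$ it lists only the powers $x^{n+j}$. These assertions overlook the quadratic term of the equation. They are false outside the ranges given above:

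\begin{prop}\label{sharp}
Let $f=Q_g$ in Theorem \ref{main}.
\begin{enumerate}[label=\alph*),leftmargin=2em]
\item If $\nu\le\rho/2$, there are arbitrarily small $v$ for which $u$ has no expansion \eqref{weak}.
\item An infinite-dimensional space of $v\in\ker L$ satisfies \eqref{trunc}, with smooth coefficients, for all $k$. For every small nonzero such $v$, the solution $u$ violates \eqref{trunc} for all $k\ge\rho$.
\end{enumerate}
\end{prop}

The difficulty in Theorem \ref{main} is linear. The number $\rho^2+\beta^2$ lies in the continuous spectrum of $-\Delta$, so the elementary Fredholm theory of Lee \cite{Lee} does not apply to $T$. We invert a different operator. Put $d\mu=x^{-1}dV_h=x^{2\rho}dV_g$ and $\nu^*=2\rho-\nu$. The operators
\[
A=x^{-\nu}Tx^\nu,\qquad A^*=x^{-\nu^*}Tx^{\nu^*}
\]
are formal adjoints with respect to $\mu$.

\begin{thm}\label{linear}
For $0<\nu<\rho$ and $k\ge0$, the map $AA^*:\Lambda^{k+4,\alpha}\to\Lambda^{k,\alpha}$ is an isomorphism. Consequently
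\begin{equation}\label{G}
G=x^\nu A^*(AA^*)^{-1}x^{-\nu}S^{-1}:\ x^\nu\Lambda^{0,\alpha}\to x^\nu\Lambda^{4,\alpha}
\end{equation}
is a bounded right inverse of $L$, and $P_1=I-GL$ is a bounded projection onto $\ker L$. This kernel is infinite-dimensional.
\end{thm}

Passing to $AA^*$ turns surjectivity into an a priori estimate, which can be proved by rescaling. Moreover, \eqref{G} involves only differential operators and their inverses, so tangential regularity follows from the implicit function theorem. Besides that theorem, the proof of Theorem \ref{main} uses the maximum principle, the Dirichlet problem on compact domains, interior estimates, the method of continuity \cite{ADN,GT}, and classical unique continuation \cite{Ar}.

The individual devices are known. The factorization of $L$ and the contraction argument are those of \cite{Li}. Solving through $AA^*$ is familiar from Corvino's work \cite{Co}, and deducing estimates from a Liouville theorem from Simon's \cite{Si}. Lemma \ref{rellich} is a case of Mazzeo's unique continuation theorem at infinity \cite{Ma2}. We reprove it by a commutator identity of the type used in \cite{IS}, together with Widman's hole filling \cite{Wi}. The use of flows in Lemma \ref{conormal} is Angenent's parameter trick \cite{An}, and the passage from tangential regularity to expansions is standard \cite{ACF,Ma3}.

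Section 2 proves Theorem \ref{linear} and Section 3 proves Theorem \ref{main}. Section 4 recovers Li's result for nearby conformal structures. Section 5, which the earlier proofs do not use, proves Proposition \ref{sharp}.

\section{Surjectivity of the linearized operator}

Write $\theta=x\partial_x$ and $r=-\log x$. In the collar,
\begin{equation}\label{lap}
\Delta=\theta^2-2\rho\theta+x^2\Delta_{h_x}+\tfrac x2\operatorname{tr}(h_x^{-1}\partial_xh_x)\,\theta .
\end{equation}
All our operators are polynomials in $\cV_e$ with coefficients in $C^\infty(\Mb)$. This class is stable under conjugation by powers of $x$, and its coefficients stay uniformly smooth under the rescalings $(x,y)\mapsto(x_0x,\,y_0+x_0y)$. So for such an operator $H$, elliptic of order $m$ with respect to $g$, the interior Schauder estimates give
\begin{equation}\label{schauder}
\|w\|_{k+m,\alpha}\le C\big(\|Hw\|_{k,\alpha}+\sup|w|\big)
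\end{equation}
whenever the right side is finite. We use the same notation on the half-space $\HH=\{x>0,\ y\in\mathbb R^{n-1}\}$, where $h$ is Euclidean.

\begin{lem}\label{S}
For $0<\sigma<n$, the map $S:x^\sigma\Lambda^{k+2,\alpha}\to x^\sigma\Lambda^{k,\alpha}$ is an isomorphism.
\end{lem}

\begin{proof}
It is injective by the maximum principle. Given $F$, solve $Su_\delta=F$ on $\{x\ge\delta\}$ with zero boundary values. Then $|u_\delta|\le\sup|F|/n$. Since
\[
Sx^\sigma=\big((\sigma-n)(\sigma+1)+O(x)\big)x^\sigma,
\]
a large multiple of $x^\sigma$ is a barrier on $\{\delta\le x\le x_0\}$ for a fixed small $x_0$. Hence $|u_\delta|\le Cx^\sigma$ uniformly in $\delta$. Let $\delta\to0$ along a subsequence and apply \eqref{schauder}.
\end{proof}

In the next two lemmas, norms and integrals refer to $g$.

\begin{lem}\label{carleman}
Given $\tau_0>0$, there are $x_0,C>0$ such that
\[
\|\phi\|_{H^1}\le C\|x^{-\tau}Tx^\tau\phi\|_{L^2}
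\]
for all $\tau\ge\tau_0$ and $\phi\in C_c^\infty(\{0<x<x_0\})$. On $\HH$ one may take $x_0=\infty$.
\end{lem}

\begin{proof}
In the collar $|dr|=1$ and $\nabla^2r=(1+O(x))(g-dr^2)$, while $\Delta r-2\rho$ and its $\cV_e$-derivatives are $O(x)$. On $\HH$ these errors vanish. The operator $D=\partial_r+\frac12\Delta r$ is skew-symmetric, and
\[
F:=x^{-\tau}Tx^\tau\phi=(T+\tau^2-2\tau D)\phi .
\]
Integration by parts gives
\begin{align*}
\|D\phi\|^2&=\|\partial_r\phi\|^2-\int\big(\tfrac14(\Delta r)^2+\tfrac12\partial_r\Delta r\big)\phi^2,\\
-\langle\Delta\phi,D\phi\rangle&=\int\nabla^2r(\nabla\phi,\nabla\phi)-\tfrac14\int(\Delta^2r)\phi^2 .
\end{align*}
Let $\nabla'$ be the gradient along the level sets of $r$. Up to errors $O(x_0)\|\phi\|_{H^1}^2$ that do not depend on $\tau$, we obtain
\begin{align*}
\langle F,\phi\rangle&=(\beta^2+\tau^2)\|\phi\|^2-\|D\phi\|^2-\|\nabla'\phi\|^2,\\
-\langle F,D\phi\rangle&=2\tau\|D\phi\|^2+\|\nabla'\phi\|^2 .
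\end{align*}
Add $\min(\tau_0,\frac12)$ times the first line to the second. For small $x_0$ this gives $c\|\phi\|_{H^1}^2\le\|F\|\,\|\phi\|_{H^1}$, with $c>0$ independent of $\tau$.
\end{proof}

\begin{lem}\label{rellich}
If $Tu=0$ near $\partial M$ and $u=O(x^\sigma)$ for some $\sigma>\rho$, then $u=0$ near $\partial M$.
\end{lem}

\begin{proof}
Fix $0<\tau_0<\sigma-\rho$ and put $e_\tau(R)=\|x^{-\tau}u\|^2_{H^1(r>R)}$ for large $R$. Interior estimates show that $e_{\tau_0}$ is finite. Suppose $e_\tau$ is finite, where $\tau\ge\tau_0$. Apply Lemma \ref{carleman} to $\chi(r)x^{-\tau}u$, where $\chi$ rises from $0$ to $1$ on $[R,R+1]$ and returns to $0$ on $[R',R'+1]$. Letting $R'\to\infty$ gives
\begin{equation}\label{hole}
e_\tau(R+1)\le C(1+\tau)^2\big(e_\tau(R)-e_\tau(R+1)\big)
\end{equation}
for all $R\ge R_0$, with $C$ and $R_0$ independent of $\tau$. Thus $e_\tau$ decays geometrically, and $e_{\tau'}$ is finite for $\tau'\le\tau+c(1+\tau)^{-2}$. By repetition, $e_\tau$ is finite for all $\tau$. Now \eqref{hole} at $R=R_0$ implies
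\[
e^{2\tau(R_0+2)}\int_{r>R_0+2}u^2\le C'(1+\tau)^4e^{2\tau(R_0+1)} .
\]
Let $\tau\to\infty$.
\end{proof}

By Aronszajn's theorem \cite{Ar}, a solution of $Tu=0$ on a connected open set vanishes identically if it vanishes on a nonempty open subset. We use this together with Lemma \ref{rellich}.

Put $A_0=x^{-\nu}Sx^\nu$. Its $\mu$-adjoint is $A_0^*=x^{-\nu^*}Sx^{\nu^*}$. For $t\ge0$ define
\[
B_t=AA^*+tA_0A_0^* .
\]

\begin{lem}\label{liouville}
On $M$ and on $\HH$, every bounded solution of $B_tw=0$ is zero.
\end{lem}

\begin{proof}
By \eqref{schauder}, all $\cV_e$-derivatives of $w$ are bounded. Norms now refer to $L^2(\mu)$. Fix a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\emph{The case of $M$.} Let $\chi=\eta(r/R)$ and $I_R=\|\chi A^*w\|^2+t\|\chi A_0^*w\|^2$. The functions $[A^*,\chi^2]w$ and $[A_0^*,\chi^2]w$ are $O(\chi R^{-1}+R^{-2})$, and they are supported in a set of $\mu$-measure $O(R)$. Testing the equation with $\chi^2w$ therefore gives
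\[
I_R\le CR^{-1/2}I_R^{1/2}+CR^{-1}.
\]
Letting $R\to\infty$, we get $A^*w=0$, that is, $T(x^{\nu^*}w)=0$. Since $\nu^*>\rho$, Lemma \ref{rellich} and unique continuation give $w=0$.

\emph{The case of $\HH$.} Apply Lemma \ref{carleman}, with $\tau=\rho-\nu$, to $x^\rho\phi$. It gives $\|\phi\|^2\le C\|A^*\phi\|^2\le C\langle B_t\phi,\phi\rangle$, and hence
\begin{equation}\label{coercive}
\|\phi\|\le C\|B_t\phi\|\qquad\text{for }\phi\in C_c^\infty(\HH).
\end{equation}

Assume first that also $w=O(x^{-n-1})$ as $x\to\infty$. The same then holds for its $\cV_e$-derivatives. For $R\ge1$ set
\[
\Omega_R=\{e^{-R}<x<R,\ |y|<R^2\},\qquad m(R)=\|w\|_{L^2(\Omega_R,\mu)} .
\]
Then $\mu(\Omega_R)=O(R^{2n-1})$, so $m(R)=O(R^n)$. The cutoff
\[
\chi=\eta(r/R)\,\eta(x/R)\,\eta(|y|/R^2)
\]
equals $1$ on $\Omega_R$, and the hyperbolic $\frac1{10}$-neighborhood of its support lies in $\Omega_{3R}$. Its $\cV_e$-derivatives of positive order are bounded everywhere, and are $O(R^{-1})$ where $x\le R$. We estimate $[B_t,\chi]w$ by interior $L^2$ estimates where $x\le R$, and by the decay of $w$ where $x\ge R$. Then \eqref{coercive} gives
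\[
m(R)\le C\|[B_t,\chi]w\|\le CR^{-1}\big(m(3R)+1\big).
\]
Using this $n+1$ times improves $m(R)=O(R^n)$ to $m(R)=O(R^{-1})$. So $w=0$.

In general, take the $(n+1)$-st difference of $w$ in $y$, with any step $a\in\mathbb R^{n-1}$. It is a bounded solution, and it is $O(x^{-n-1})$ because $\partial_y^{n+1}w$ is. So it vanishes. The bounded sequence $j\mapsto w(x,y+ja)$ is therefore a polynomial in $j$, hence constant, and $w$ depends only on $x$. On functions of $x$, the operator $B_t$ is a polynomial in $\theta$ with constant coefficients. Its value at $\theta=i\xi$, $\xi\in\mathbb R$, is at least $|(i\xi+\nu-\rho)^2+\beta^2|^2>0$. Such an ordinary differential equation has no nonzero solution bounded on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Both $\nu$ and $\nu^*$ lie in $(0,n)$, so $A_0A_0^*:\Lambda^{4,\alpha}\to\Lambda^{0,\alpha}$ is invertible by Lemma \ref{S}. Hence so is $B_{t_1}$ for some large $t_1$. We claim that
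\begin{equation}\label{apriori}
\|w\|_{4,\alpha}\le C\|B_tw\|_{0,\alpha}\qquad\text{for }0\le t\le t_1.
\end{equation}
If not, \eqref{schauder} provides parameters $s_j\to t$ and functions $w_j$, bounded in $\Lambda^{4,\alpha}$, with $\sup|w_j|=1$ and $\|B_{s_j}w_j\|_{0,\alpha}\to0$. Choose points $p_j$ with $|w_j(p_j)|\ge\frac12$. We may assume that they converge in $\Mb$.

If the limit lies in $M$, a subsequence of the $w_j$ converges in $C^4_{\rm loc}$ to a nonzero bounded solution of $B_tw=0$ on $M$. If it lies on $\partial M$, choose the coordinates $y$ so that $h$ is Euclidean at the limit, and write $p_j=(x_j,y_j)$. By \eqref{lap}, a subsequence of the functions $w_j(x_jx,\,y_j+x_jy)$ converges to a nonzero bounded solution on $\HH$. Both cases contradict Lemma \ref{liouville}.

By \eqref{apriori} and the method of continuity \cite[Theorem 5.2]{GT}, $B_0=AA^*$ is invertible for $k=0$. The case $k>0$ follows from \eqref{schauder}. The identity $LG=I$ is immediate from $L=Sx^\nu Ax^{-\nu}$, and
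\begin{equation}\label{P}
P_1=x^\nu\big(I-A^*(AA^*)^{-1}A\big)x^{-\nu}.
\end{equation}

It remains to see that $P_1$ has infinite rank. Let $U\Subset M$ be a small coordinate ball, and suppose that $\phi\in C_c^\infty(U)$ and $P_1\phi=0$. By \eqref{P}, $x^{\nu^*-\nu}\phi=Tz$ for some $z=O(x^{\nu^*})$. By Lemma \ref{rellich} and unique continuation, $z$ has compact support in $U$. Hence $x^{\nu^*-\nu}\phi$ is orthogonal to every solution of $T\psi=0$ on $U$. These solutions form an infinite-dimensional space, since the Dirichlet problem is solvable on a small ball. So the kernel of $P_1$ has infinite codimension in $C_c^\infty(U)$.
\end{proof}

\begin{Remark}\label{same}
The projection in \cite{Li} is the extension to H\"older spaces of the orthogonal projection onto the null space of $L$ in $x^{\nu+1/2}L^2(dV_h)=x^\nu L^2(\mu)$. This is \eqref{P}. Indeed, invertibility is an open condition, so $AA^*$ and $A_0^*$ remain invertible after inserting a weight $x^\delta$ with $\delta>0$ small. For $\phi\in C_c^\infty(M)$ we therefore have
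\[
x^{-\nu}(\phi-P_1\phi)=A^*A_0^*w,\qquad w\in x^\delta\Lambda^{8,\alpha}\subset L^2(\mu).
\]
This is orthogonal to every $L^2(\mu)$ solution of $A_0Az=0$, and $x^{-\nu}P_1\phi$ is such a solution. Further, $P_1$ is determined by its restriction to $C_c^\infty(M)$: by Arzel\`a--Ascoli and Lemma \ref{liouville}, it preserves locally uniform convergence of bounded sequences. Using another smooth positive density $\omega\,dV_h$ replaces the adjoints by their conjugates by $\omega$, and leaves the proofs unchanged.
\end{Remark}

\section{The nonlinear problem}

Put $N(u)=Q_g\big(\Theta(u)-\Theta(0)-\Theta'(0)u\big)$. Equation \eqref{eq} becomes
\[
Lu=\mathcal T(u):=N(u)+(f-Q_g)\Theta(u).
\]

\begin{proof}[Proof of Theorem \ref{main} i)]
The linear assertions are in Theorem \ref{linear}. Since $LG=I$ and $P_1=I-GL$, the conditions $Lu=\mathcal T(u)$ and $P_1u=v$ are together equivalent to
\begin{equation}\label{fixed}
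u=v+G\mathcal T(u).
\end{equation}
The space $X=x^\nu\Lambda^{0,\alpha}$ is an ideal in the Banach algebra $\Lambda^{0,\alpha}$, and $N$ vanishes to second order at $0$. So $\mathcal T$ is smooth near $0\in X$, with Lipschitz constant $O(\epsilon+\|f-Q_g\|_X)$ on the ball of radius $2\epsilon$. Choose $\epsilon$ so small that $GN$, mapping this ball to $x^\nu\Lambda^{4,\alpha}$, has Lipschitz constant at most $\frac14$. For small $v$ and $f-Q_g$, the right side of \eqref{fixed} is then a contraction of the closed $\epsilon$-ball of $x^\nu\Lambda^{4,\alpha}$ into itself.
\end{proof}

For the rest of this section let $f=Q_g$. Then $u=v+O(\|v\|^2)$ in $x^\nu\Lambda^{4,\alpha}$, and \eqref{schauder} gives $u\in x^\nu\Lambda^{k,\alpha}$ for all $k$. Let $\cA^\gamma$ be the space of smooth $w$ such that $Y_1\cdots Y_mw=O(x^\gamma)$ for all $m\geq0$ and all smooth vector fields $Y_i$ on $\Mb$ tangent to $\partial M$.

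\begin{lem}\label{conormal}
If $v$ has a smooth expansion, then $u\in\cA^\nu$.
\end{lem}

\begin{proof}
First, $v\in\cA^\nu$. Indeed, each remainder in its expansion has bounded $\cV_e$-derivatives of all orders. If the remainder is $O(x^\ell)$, interpolation on unit balls shows that these derivatives are $O(x^{\ell/2})$. Each $\partial_y=x^{-1}(x\partial_y)$ costs only one power of $x$, and $\ell$ is arbitrary.

Given $Y_1,\dots,Y_m$, compose their flows to get diffeomorphisms $\Phi_t$ of $\Mb$, $t\in\mathbb R^m$, with
\[
\partial_{t_1}\cdots\partial_{t_m}\Phi_t^*u\big|_{t=0}=Y_1\cdots Y_mu .
\]
They preserve $\cV_e$, and $\Phi_t^*x/x$ is positive and jointly smooth on $\mathbb R^m\times\Mb$. Hence $\Phi_t^*$ has norm $1+O(|t|)$ on $X$. Also, the conjugates of $S$, $A$ and $A^*$ by $\Phi_t^*$ are polynomials in $\cV_e$ with jointly smooth coefficients. Inversion of operators is smooth, so by \eqref{G} the operator $G_t=\Phi_t^*G(\Phi_t^*)^{-1}$ on $X$ depends smoothly on $t$ in norm. The map $t\mapsto\Phi_t^*v\in X$ is smooth by Taylor's formula, since $v\in\cA^\nu$.

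Now $z=\Phi_t^*u$ solves
\[
z=\Phi_t^*v+G_tN(z).
\]
For small $t$ it lies in the $2\epsilon$-ball of $X$, where $G_tN$ has Lipschitz constant at most $\frac12$. It is thus the only solution in that ball, and it coincides with the smooth branch through $u$ given by the implicit function theorem. Differentiating at $t=0$ gives $Y_1\cdots Y_mu\in X$.
\end{proof}

By \eqref{lap}, and because $\partial_xh_x=0$ at $x=0$, the equation in the collar is
\begin{equation}\label{ode}
p(\theta)u=N(u)-x^2Eu,\qquad p(s)=(s+1)(s-n)(s-\zeta)(s-\bar\zeta).
\end{equation}
Here $E$ is a polynomial in $\theta$ and $\partial_y$ with smooth coefficients. Let $\cW^\gamma$ be the space of $w$ on the collar for which there is an $m$ such that $\|\theta^jw(x,\cdot)\|_{H^{-m}(\partial M)}=O(x^\gamma)$ for all $j$. The operator $E$ preserves both $\cA^\gamma$ and $\cW^\gamma$.

\begin{lem}\label{ODE}
Let $\gamma>0$ and $\gamma\ne\rho,n$. If $w\in\cW^0$ and $p(\theta)w\in\cW^\gamma$, then
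\[
w-\sum_{s\in\{\zeta,\bar\zeta,n\},\ \re s<\gamma}a_s(y)x^s\in\cW^\gamma
\]
for some distributions $a_s$. The same holds with $\cA$ in place of $\cW$, and then the $a_s$ are smooth.
\end{lem}

\begin{proof}
A particular solution of $p(\theta)w=F$ is
\[
\sum_{p(s)=0}\frac{x^s}{p'(s)}\int_{b_s}^xt^{-s}F(t,\cdot)\,\frac{dt}t ,
\]
where $b_s=0$ if $\re s<\gamma$, and $b_s=x_0$ is a fixed small number otherwise. It belongs to the same space as $F$. It differs from $w$ by a sum $\sum_{p(s)=0}a_sx^s$, whose coefficients are determined by Cauchy data at $x_0$. Since $w$ is bounded, $a_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
We have $u\in\cW^\nu$ and $N(u)\in\cW^{2\nu}$. Whenever $u\in\cW^\gamma$, the right side of \eqref{ode} lies in $\cW^{\min(\gamma+2,\,2\nu)}$. Suppose $2\nu>\rho$. Finitely many applications of Lemma \ref{ODE} give $u\in\cW^\gamma$ for all $\gamma<\rho$. One more gives $u-u_{00}x^\zeta-u_{10}x^{\bar\zeta}\in\cW^\gamma$ for some $\gamma>\rho$. This proves \eqref{weak}.

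Now let $\nu$ be arbitrary and let $v$ have a smooth expansion, so that $u\in\cA^\nu$. Put
\[
\cI=\{a\zeta+b\bar\zeta+j:\ a,b,j\in\mathbb N_0,\ a+b\ge1\}\setminus\{\zeta+1,\bar\zeta+1\}.
\]
This set contains $\zeta$, $\bar\zeta$ and $n=\zeta+\bar\zeta+1$. Its subset
\[
\cI'=(\cI+\cI)\cup(\cI+2+\mathbb N_0)
\]
contains no root of $p$. For $-1,\zeta,\bar\zeta$ this follows by comparing real parts. For $n$ it holds because the only representation of $n$ has $a=b=j=1$, and $\zeta+1,\bar\zeta+1$ were excluded.

Suppose that, modulo $\cA^\gamma$, the function $u$ is a finite sum of terms $c_s(y)x^s$ with $s\in\cI$ and $c_s$ smooth. This holds for $\gamma=\nu$ with the empty sum. By Taylor's formula, the right side of \eqref{ode} is then a finite sum $\sum_{s\in\cI'}d_s(y)x^s$ modulo $\cA^{\gamma+\min(\nu,2)}$. Apply Lemma \ref{ODE} to $u-\sum d_sx^s/p(s)$. The supposition follows with $\gamma$ increased by at least $\frac12\min(\nu,2)$. Induction proves \eqref{full}. The terms with $a+b\ge2$ are $O(x^{2\rho})$, which gives \eqref{trunc} for $k<\rho$.
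\end{proof}

\section{Perturbation of the conformal structure}

The same contraction gives \cite[Theorem 4.1]{Li}, which is the case $\nu=\alpha$ of the following.

\begin{thm}
Let $g=x^{-2}h$ be Poincar\'e--Einstein and $0<\nu\le1$. Let $h'$ be sufficiently close to $h$ in $C^{4,\alpha}(\Mb)$, with $|dx|_{h'}=1$ on $\partial M$, and put $g'=x^{-2}h'$. For each small $v\in\ker L$ there is a unique small $u\in x^\nu\Lambda^{4,\alpha}$ with $P_1u=v$ such that the conformal change of $g'$ by $u$ has constant $Q$-curvature $Q_g$.
\end{thm}

\begin{proof}
The equation to be solved is
\[
Lu=N(u)+(P_g-P_{g'})u+(Q_g-Q_{g'})\Theta(0).
\]
Let $\tau=\|h'-h\|_{C^{4,\alpha}}$. As a polynomial in $\cV_e$, the operator $P_{g'}$ has coefficients that are smooth functions of the $4$-jet of $h'$. So $P_g-P_{g'}:x^\nu\Lambda^{4,\alpha}\to X$ has norm $O(\tau)$. The conformal change formulas for curvature give $Q_{g'}=Q_g|dx|_{h'}^4+xF$, where $F$ is also a smooth function of that jet. Since $|dx|_{h'}=|dx|_h$ on $\partial M$ and $\nu\le1$, we get $\|Q_g-Q_{g'}\|_X=O(\tau)$. Thus \eqref{fixed}, with $\mathcal T(u)$ replaced by the right side above, is again solved by contraction.
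\end{proof}

\section{Sharpness of the expansions}

\begin{proof}[Proof of Proposition \ref{sharp} a)]
Fix a nonzero $\psi\ge0$ in $C_c^\infty(0,\infty)$, and let $dy$ be the volume element of $h_0$. Define the seminorms
\[
[w]_k=\Big(\int\psi(kx)\,x^{-2\nu}w^2\,\frac{dx\,dy}x\Big)^{1/2},\qquad[w]=\limsup_{k\to\infty}\,[w]_k\le C\|w\|_X .
\]

Suppose that $u$ satisfies \eqref{weak}. Integrate \eqref{ode} against $\psi(kx)\,dx\,dy/x$ and move all derivatives off $u$. Since $p(\theta)$ annihilates $x^\zeta$ and $x^{\bar\zeta}$, the left side is $o(k^{-\rho})$. The term $x^2Eu$ contributes $O(k^{-\rho-2})$, by the uniform boundedness principle. For small $u$ we have $N(u)\ge cu^2$ with $c>0$. Hence $[u]_k^2=o(k^{2\nu-\rho})$, and $[u]=0$ when $\nu\le\rho/2$.

The solution with $P_1u=tv$ is $tv+O(t^2)$. It therefore suffices to find $v\in\ker L$ with $[v]>0$.

Let $K(s)=s^\rho K_{i\beta}(s)$, where $K_{i\beta}$ is the modified Bessel function of the second kind. Then $K$ is real and solves $((s\partial_s-\rho)^2+\beta^2)K=s^2K$, and all $(s\partial_s)^jK$ are $O(s^\rho e^{-s/2})$. Take a cutoff $\chi$ supported in a boundary chart, not identically zero on $\partial M$, and set
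\[
z_k=k^{-\nu}\chi\,K\big(kx|dy^1|_{h_0}\big)\cos(ky^1),\qquad k\geq1.
\]
When $Tz_k$ is computed from \eqref{lap}, the leading terms cancel, and every other term has an extra factor $x=(kx)/k$. So each $\cV_e$-derivative of $x^{-\nu}z_k$ and of $kx^{-\nu}Lz_k$ is $O\big((kx)^{\rho-\nu}e^{-ckx}\big)$, uniformly in $k$. Also $[z_k]_k\to c_0>0$, because $\cos^2(ky^1)$ tends weakly to $\frac12$.

For large $\kappa$ put $z=\sum_{j\ge1}z_{\kappa^j}$. The bounds above give $z\in x^\nu\Lambda^{4,\alpha}$ and $\|Lz\|_X=O(1/\kappa)$. They also give $[z-z_{\kappa^j}]_{\kappa^j}\to0$ as $\kappa\to\infty$, uniformly in $j$. So $v=P_1z=z-GLz$ has $[v]\ge c_0/2$ for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp} b)]
The functions $v=P_1\phi$ with $\phi\in C_c^\infty(M)$ form an infinite-dimensional space, by the proof of Theorem \ref{linear}. They lie in $\cA^\nu$, because
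\[
\Phi_t^*v=\Phi_t^*\phi-G_t\Phi_t^*L\phi
\]
is smooth in $t$ with values in $X$. They satisfy $Tv=0$ by \eqref{P}. For this linear second order equation, the induction of Section 3 produces only the exponents $\zeta+j$ and $\bar\zeta+j$. So these $v$ satisfy \eqref{trunc} for all $k$.

Now let $v\neq0$ be small with a smooth expansion, and consider \eqref{full}. Since $u$ is real, $u_{10}=\overline{u_{00}}$. Comparing coefficients of $x^{n-1}=x^{\zeta+\bar\zeta}$ in \eqref{ode} gives
\[
p(n-1)\,c_{110}=Q_g\Theta''(0)\,|u_{00}|^2 .
\]
If $u_{00}\not\equiv0$, then $u$ contains a nonzero term $c_{110}x^{n-1}$. As $\beta\ne0$, no choice of coefficients in \eqref{trunc} can absorb it when $k\ge\rho$.

Suppose instead that $u_{00}\equiv0$. By \eqref{ode}, a leading exponent of $u$ must be a root of $p$, so $u\in\cA^n$. Then $w=x^{-\nu^*}u$ lies in $\Lambda^{4,\alpha}$ and solves $A_0^*A^*w=(N(u)/u)\,w$. Theorem \ref{linear} and Lemma \ref{S} give
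\[
\|w\|_{4,\alpha}\le C\|A^*w\|_{2,\alpha}\le C'\|A_0^*A^*w\|_{0,\alpha}\le C''\|u\|_{0,\alpha}\|w\|_{0,\alpha}.
\]
For small $u$ this forces $u=0$, contrary to $v\ne0$.
\end{proof}

\end{document}
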